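\documentclass[11pt]{amsart}
\usepackage[top=1.5in, bottom=1.5in, left=1.4in, right=1.4in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\En}{\mathcal{E}}

\title{Local Dynamics on Partial Orientations, Ample Classes and Polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partial graph orientation, Glauber dynamics, polymatroid, ample class, edge expansion, reliability polynomial.}

\begin{document}

\begin{abstract}
Backman \cite{backman} studied acyclic, strongly connected, cut minimal, cycle minimal and cycle-path minimal partial orientations, and counted the first four families with the Tutte polynomial. We determine which of the five can be sampled by the natural local Markov chain. The chain is exponentially slow for the first two families and mixes in polynomial time, on every graph, for the other three. The positive results rest on two general theorems. First, Glauber dynamics for the uniform measure on the lattice points of any polymatroid in $\R^n$ has relaxation time at most $36n^3$, however large the polymatroid is. Second, if an ample subset of the cube is cut into two parts by $b$ edges, then its complex of shattered sets has two subcomplexes of the same sizes with at most $b$ common faces. Hence every ample class expands at least as well as its complex, up to a factor of the dimension. We also prove polynomial mixing of the exchange walk on generalized permutohedra of polynomial width.
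\end{abstract}

\maketitle

\section{Introduction}
Many evaluations of the Tutte polynomial count orientations. Acyclic and strongly connected orientations are counted by $T(2,0)$ and $T(0,2)$, and Gioan \cite{gioan} showed that orientations modulo cycle reversals and modulo cut reversals are counted by $T(2,1)$ and $T(1,2)$. Backman \cite{backman} extended these formulas to partial orientations by means of cycle minimal and cut minimal representatives. He interpreted the reliability polynomial as the probability that a random partial orientation is cut minimal. He also introduced cycle-path minimal partial orientations, which represent indegree sequences and whose number is not determined by the Tutte polynomial.

Exact evaluation at such points is intractable, so one wants to sample these objects instead, preferably by changing one edge or one vertex at a time. For the bases and independent sets of a matroid, Anari, Liu, Oveis Gharan and Vinzant \cite{alov} proved that local chains mix rapidly. There are two obstacles to applying their theorem to partial orientations, and we remove both.

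The first is that indegree sequences are the lattice points of a polymatroid rather than a matroid. The theory of Lorentzian polynomials \cite{bh} naturally gives a lattice point $\alpha$ the weight $1/\alpha!$, which is far from uniform. We prove that Glauber dynamics for the \emph{uniform} measure on any polymatroid in $\N^n$ has relaxation time at most $36n^3$ (Theorem \ref{poly}). The bound does not depend on the rank function, whose values may be exponentially large and of very different sizes. The proof is elementary and self-contained.

The second is that cycle minimal orientations, although equinumerous with forests, form a different graph. Reversing one edge of an orientation need not correspond to a small change in a forest. These orientations form an \emph{ample}, or \emph{lopsided}, class in the sense of Lawrence \cite{lawrence}, and the forests are the sets which it shatters. We prove an isoperimetric comparison between an arbitrary ample class and its complex of shattered sets (Theorem \ref{overlap}). It uses no bijection: a cut is carried from one graph to the other by degenerating a pair of vector spaces. We conclude that single edge updates sample cut minimal and cycle minimal partial orientations in polynomial time, for every graph, edge order and reference orientation (Theorem \ref{minimal}). For acyclic and strongly connected partial orientations they do not (Theorem \ref{slow}).

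Our results are about mixing, and they add no new point of the Tutte plane at which an approximation scheme is known. Such schemes were found by other methods for reliability \cite{gj}, for strongly connected orientations \cite{cl}, and for acyclic orientations \cite{gm}. The number of indegree sequences is the normalized volume of a root polytope \cite{postnikov}, so it can be approximated by \cite{dfk}. The recent algorithms for common bases of two matroids \cite{cl, openai} offer another route to counting in polymatroids, through auxiliary state spaces and weights. What is new here is that the plain local chains work.

\section{Acyclic and Strongly Connected Partial Orientations}\label{secslow}

Throughout, $G$ is a connected graph with edge set $E$ and $m=|E|\geq1$. Loops and multiple edges are allowed, and a loop has two orientations. A \emph{partial orientation} orients the edges of a set $S \subseteq E$, its \emph{support}. It is \emph{acyclic} if it has no directed cycle and \emph{strongly connected} if it has no directed cut. Here all edges of a directed cycle or cut must be oriented. Given $k>0$ and $l\geq 0$, a partial orientation with support $S$ has weight $k^{|S|}l^{m-|S|}$.

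Let $\mu$ be a probability measure on a finite subset of a product of $n$ sets. \emph{Glauber dynamics} picks a coordinate uniformly at random and resamples it from $\mu$, given the other coordinates. Write $\Ex_if$ for the conditional expectation of $f$ given all coordinates except the $i$th, and set
$$\En(f)=\sum_{i=1}^n \|f-\Ex_if\|^2,$$
with norms taken in $L^2(\mu)$. The \emph{relaxation time} $\tau$ is the inverse of the spectral gap. It equals $n$ times the least $C$ for which $\Var f\leq C\,\En(f)$ for all $f$. From any starting state, the chain is within $\varepsilon$ of $\mu$ in total variation after $\lceil\tau\log(1/(\varepsilon\min\mu))\rceil$ steps. For a weighted family of partial orientations the coordinates are the edges, and we speak of the \emph{edge dynamics}.

The following obstruction is simple, and for full orientations it is presumably folklore.

\begin{theorem}\label{slow}
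For every $k>0$ and $l\geq0$, the relaxation time of the edge dynamics can be exponential in $m$, both for acyclic and for strongly connected partial orientations.
\end{theorem}

\begin{proof}
Join two vertices $u$ and $v$ by $j$ paths of length two. Call a path \emph{forward} if it is directed from $u$ to $v$, and \emph{backward} if it is directed from $v$ to $u$. A partial orientation is acyclic exactly when these two kinds do not both occur. Let $f$ be $1$ if some path is forward, $-1$ if some path is backward, and $0$ otherwise.

Put $t=2k+l$. The set $\{f=0\}$ has weight $(t^2-2k^2)^j$, and each of the sets $\{f\geq0\}$ and $\{f\leq0\}$ has weight $(t^2-k^2)^j$. One update changes $f$ by at most one, so the Dirichlet form of the chain at $f$ is at most $\mu(f=0)$. Therefore
$$\tau\geq\frac{\mu(f\neq0)}{\mu(f=0)}=2\left(\frac{t^2-k^2}{t^2-2k^2}\right)^j-2.$$

For strongly connected partial orientations, take a cycle of length $j\geq3$ with every edge doubled. Call a doubled edge forward if both copies point clockwise and backward if both point counterclockwise. A directed cut exists exactly when both kinds occur, so the same computation applies.
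\end{proof}

\section{Polymatroids and Cycle-Path Minimal Partial Orientations}\label{secpoly}

Let $\rho$ be an integer valued, nondecreasing, submodular function on the subsets of $[n]$ with $\rho(\emptyset)=0$. Writing $\alpha(U)=\sum_{i\in U}\alpha_i$, its \emph{polymatroid} is
$$P=\{\alpha\in\N^n:\alpha(U)\leq\rho(U)\text{ for all }U\subseteq[n]\}.$$
The \emph{width} $w$ of $P$ is the largest coordinate of any of its points. The polymatroids of width at most one are the independence complexes of matroids. An \emph{$i$-fiber} is obtained by fixing all coordinates except the $i$th, which then ranges over an interval $\{0,\dots,s\}$.

\begin{theorem}\label{poly}
For the uniform measure on a polymatroid $P\subset\N^n$ of width $w$,
$$\Var f\leq\min(w+1,\,36n^2)\,\En(f)\qquad\text{for all }f:P\to\R.$$
In particular, Glauber dynamics has relaxation time at most $36n^3$.
\end{theorem}

We first bound the variance using unit steps, and then pass to long steps by smoothing. For later use we allow the measure $\mu(\alpha)\propto\prod_i p_i^{\alpha_i}$ with $p_i>0$. Choose numbers $a_0=0$ and $a_1,a_2,\ldots>0$. Put $\nabla_iu(\alpha)=u(\alpha+e_i)-u(\alpha)$ if both points lie in $P$, and $\nabla_iu(\alpha)=0$ otherwise. Define
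$$r_i(\alpha)=p_ia_{\alpha_i+1},\qquad L_iu(\alpha)=a_{\alpha_i}\nabla_iu(\alpha-e_i)-r_i(\alpha)\nabla_iu(\alpha),\qquad L=\sum_iL_i.$$
Summation by parts gives
\begin{equation}\label{parts}
\langle f,Lu\rangle=\Ex\sum_i r_i\,\nabla_if\,\nabla_iu.
\end{equation}
Thus $L$ is self-adjoint. Its kernel consists of the constants, because $P$ is connected by unit steps. So every $f$ of mean zero equals $Lu$ for some $u$.

\begin{lemma}\label{bochner}
Let $T_i=\{\alpha:\alpha+e_i\in P,\ \alpha+2e_i\notin P\}$. Then
$$\|Lu\|^2\geq\sum_i\Big(\|L_iu\|^2-\Ex\big[\mathbf 1_{T_i}(r_i\nabla_iu)^2\big]\Big).$$
\end{lemma}

\begin{proof}
For $i\neq j$, expand $\langle L_iu,L_ju\rangle$ as a sum over \emph{corners}, each consisting of a point of $P$ with an incident $i$-step and an incident $j$-step in $P$. The four corners of a square in $P$ with lowest point $\alpha$ all carry the weight $\mu(\alpha)r_i(\alpha)r_j(\alpha)$. Together they contribute this weight times
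$$\big(u(\alpha+e_i+e_j)-u(\alpha+e_i)-u(\alpha+e_j)+u(\alpha)\big)^2\geq0.$$
Since $P$ is closed downward, a corner lies in no square only if both of its steps go up from $\alpha$ and $\alpha+e_i+e_j\notin P$. Such a corner contributes $\mu(\alpha)(r_i\nabla_iu)(r_j\nabla_ju)$, evaluated at $\alpha$.

Fix $\alpha$, and call $\rho(U)-\alpha(U)$ the \emph{slack} of $U$. Among the indices $i$ with $\alpha+e_i\in P$, write $i\sim j$ if $\alpha+e_i+e_j\notin P$. Equivalently, some set of slack one contains $i$ and $j$. If $i\sim j$ and $j\sim h$ are witnessed by $U$ and $U'$, then $U\cap U'$ contains $j$ and has slack at least one. By submodularity, $U\cup U'$ has slack one. Hence $\sim$ is an equivalence relation on $\{i:\alpha\in T_i\}$, and no other index is related to anything. The lemma follows on applying $\sum_{i\neq j}x_ix_j\geq-\sum_ix_i^2$ in each class.
\end{proof}

Consider one $i$-fiber $\{0,\dots,s\}$ with $s\geq1$. Let $\mu_j$ be the mass of its $j$th point, and let $g_j=u(j)-u(j-1)$. Its contribution to the right side of Lemma \ref{bochner} is
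$$\sum_{j=1}^s\mu_ja_j^2g_j^2+p_i\sum_{j=1}^{s-1}\mu_j\big(a_j^2g_j^2-2a_ja_{j+1}g_jg_{j+1}\big).$$
Since $2g_jg_{j+1}\leq g_j^2+g_{j+1}^2$ and $p_i\mu_j=\mu_{j+1}$, this is at least
\begin{equation}\label{fiber}
\sum_{j=1}^s\mu_ja_jg_j^2\Big[(a_j-a_{j-1})-\mathbf 1_{j<s}\,p_i(a_{j+1}-a_j)\Big].
\end{equation}

We draw two consequences. The first is a known inequality for matroids. For the second, put $D_if(\alpha)=\alpha_i\nabla_if(\alpha-e_i)$.

\begin{lemma}\label{hardy}
\textup{(a)} If $w\leq1$, then $\Var f\leq\Ex\sum_ip_i(\nabla_if)^2$.

\textup{(b)} If $\mu$ is uniform, then $\Var f\leq4\sum_i\|D_if\|^2$.
\end{lemma}

\begin{proof}
We may assume that $f=Lu$.

For (a), take $a_1=1$. By \eqref{fiber}, $\|f\|^2\geq\Ex\sum_ip_i(\nabla_iu)^2$. Now apply Cauchy--Schwarz to the identity $\|f\|^2=\Ex\sum_ip_i\nabla_if\,\nabla_iu$ from \eqref{parts}.

For (b), take $p_i=1$ and $a_j=\sqrt j$. The bracket in \eqref{fiber} is at least
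$$2\sqrt j-\sqrt{j-1}-\sqrt{j+1}\geq\frac1{4j^{3/2}},$$
where the inequality holds because $-(\sqrt x)''$ is convex. Hence
$$\|f\|^2\geq\Ex\sum_i\frac{(\nabla_iu)^2}{4(\alpha_i+1)}.$$
By \eqref{parts} and Cauchy--Schwarz,
$$\|f\|^2=\Ex\sum_i\sqrt{\alpha_i+1}\,\nabla_if\,\nabla_iu\leq\|f\|\Big(4\,\Ex\sum_i(\alpha_i+1)^2(\nabla_if)^2\Big)^{1/2}.$$
The last expectation equals $\sum_i\|D_if\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
We start with the bound $w+1$. Take $p_i=1$ and $a_j=1$ for $j\geq1$, and let $f=Lu$. On an $i$-fiber with $s+1$ points, $L_iu$ sums to zero. The term subtracted in Lemma \ref{bochner} is the contribution of the top point to $\|L_iu\|^2$, which is therefore at most a fraction $s/(s+1)$ of the contribution of the fiber. So $\sum_i\|L_iu\|^2\leq(w+1)\|f\|^2$, and
$$\|f\|^2=\sum_i\langle f-\Ex_if,L_iu\rangle\leq\sqrt{(w+1)\En(f)}\;\|f\|.$$

For the second bound we smooth $f$. The operators $D_i$ commute because $P$ is closed downward. On a fiber,
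$$\sum_{j=1}^sj\,g(j)\big(g(j)-g(j-1)\big)\geq\frac12\sum_{j=1}^sj\big(g(j)^2-g(j-1)^2\big)\geq-\frac12\sum_{j=0}^sg(j)^2,$$
so $\langle D_ig,g\rangle\geq-\frac12\|g\|^2$. If $h=g+D_ig/n$, it follows that
$$\langle h,g\rangle\geq\Big(1-\frac1{2n}\Big)\|g\|^2\qquad\text{and}\qquad\|h-g\|^2\leq\|h\|^2-\Big(1-\frac1n\Big)\|g\|^2.$$
Thus $A_i=(I+D_i/n)^{-1}$ exists and satisfies $\|A_i\|\leq(1-\frac1{2n})^{-1}$ and $\|I-A_i\|\leq1$. In particular, a product of at most $n$ of the $A_i$ has norm at most $2$.

Put $d_i=\|f-\Ex_if\|$. Since $A_i$ fixes $\Ex_if$, we have $\|f-A_if\|\leq d_i$. Let $F=A_1\cdots A_nf$. Telescoping gives
$$\|f-F\|\leq2\sum_id_i\leq2\sqrt{n\,\En(f)}.$$
Since $D_iA_i=n(I-A_i)$ and all these operators commute, $\|D_iF\|\leq2nd_i$. Lemma \ref{hardy}(b) now gives $\Var F\leq16n^2\En(f)$. Therefore
$$\sqrt{\Var f}\leq(2\sqrt n+4n)\sqrt{\En(f)}\leq6n\sqrt{\En(f)}.\qedhere$$
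\end{proof}

Given a membership oracle and the width, each step of the chain is a binary search, and $\log|P|\leq n\log(w+1)$. So the chain samples $P$ in time polynomial in $n$ and $\log(w+1)$.

By \cite[Section 3]{backman}, each indegree sequence of a partial orientation belongs to exactly one cycle-path minimal partial orientation. The \emph{vertex dynamics} on these representatives picks a vertex uniformly and resamples its indegree uniformly among the feasible values, keeping the other indegrees fixed.

\begin{corollary}\label{cyclepath}
If $G$ has $n$ vertices and maximum degree $d$, then the vertex dynamics on cycle-path minimal partial orientations has relaxation time at most $n\min(d+1,36n^2)$.
\end{corollary}

\begin{proof}
By Hall's theorem, $\alpha\in\N^n$ is the indegree sequence of a partial orientation exactly when, for every set $U$ of vertices, $\alpha(U)$ is at most the number of edges meeting $U$. This is a polymatroid of width at most $d$.
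\end{proof}

The \emph{bases} of $P$ are its points with $\alpha([n])=\rho([n])$. Up to translation, these sets are the lattice points of integral generalized permutohedra. The \emph{exchange walk} picks $i,j\in[n]$ uniformly and, with probability $1/2$, moves from $\alpha$ to $\alpha-e_i+e_j$ if this is a basis. Here we do use Lorentzian polynomials, by writing the uniform measure as a mixture.

\begin{theorem}\label{bases}
The exchange walk on the bases of a polymatroid of width $w$ has relaxation time $O\big(n^5(w+1)^5\big)$.
\end{theorem}

\begin{proof}
Let $B$ be the set of bases translated by $(2,\dots,2)$, and let $r\leq n(w+2)$ be the coordinate sum of its points. We use three known facts.

First, $N(x)=\sum_{\alpha\in B}x^\alpha/\alpha!$ is Lorentzian. So it is log-concave on the positive orthant, and after any positive scaling of the variables its polarization is multiaffine and strongly log-concave \cite{bh}. Second, the down-up walk of a homogeneous, multiaffine, strongly log-concave polynomial of degree $r$ has spectral gap at least $1/r$ \cite{alov}. Third, a random vector $x$ with a log-concave density satisfies $\Var g(x)\leq C\big(\sum_i\Var x_i\big)\Ex|\nabla g|^2$, where $C$ is an absolute constant \cite{bobkov}.

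Let $\alpha$ be uniform on $B$. Given $\alpha$, let the $x_i$ be independent gamma variables of shape $\alpha_i+1$. Then $x$ has density proportional to $e^{-\sum x_i}N(x)$, which is log-concave, and $\Var x_i=O((w+1)^2)$. Given $x$, the law of $\alpha$ is proportional to $x^\alpha/\alpha!$.

Let $\Gamma(\alpha)$ be the sum of $(f(\alpha')-f(\alpha))^2$ over the points $\alpha'=\alpha-e_i+e_j$ of $B$. A down-up step on the polarization projects to at most one exchange, so
$$\Var(f\mid x)\leq r\,\Ex[\Gamma\mid x].$$
The function $g(x)=\Ex[f\mid x]$ has $\partial_ig=\Cov(f,\alpha_i\mid x)/x_i$. Hence $(\partial_ig)^2\leq w^2r\,\Ex[\Gamma x_i^{-2}\mid x]$. Since $\Ex[x_i^{-2}\mid\alpha]=1/(\alpha_i(\alpha_i-1))\leq1$, we obtain $\Ex|\nabla g|^2\leq nw^2r\,\Ex\Gamma$. Therefore
$$\Var f=\Ex\Var(f\mid x)+\Var g=O\big(n^3(w+1)^5\big)\,\Ex\Gamma.$$
The Dirichlet form of the walk is $\Ex\Gamma/(4n^2)$.
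\end{proof}

Lemma \ref{bochner} is an instance of the discrete Bochner method of Boudou, Caputo, Dai Pra and Posta \cite{bcdp}. Its recent use for downward closed families, by G\"obel et al.\ and by Chen and Wang, is described in \cite[Section 1]{cl}, whose main inequality contains Lemma \ref{hardy}(a). Lemma \ref{hardy}(b) is a lattice analogue of an inequality of Klartag \cite{klartag} for measures on the orthant.

\section{Ample Classes}\label{secample}

We regard a family $\C$ of subsets of an $m$-element set $E$ as an induced subgraph of the cube. Its \emph{$e$-edges} are the pairs of members which differ only in $e$. Its \emph{edge expansion} $h(\C)$ is the least value of $|\partial X|/|X|$ over sets $X\subset\C$ with $0<|X|\leq|\C|/2$, where $\partial X$ is the set of edges of $\C$ leaving $X$.

\begin{definition}
A set $B\subseteq E$ is shattered by $\C$ if every subset of $B$ has the form $c\cap B$ with $c\in\C$. The shattered sets form a simplicial complex $\Delta$, and $\C$ is ample if $|\C|=|\Delta|$.
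\end{definition}

\begin{theorem}\label{overlap}
Let $\C$ be an ample class with complex $\Delta$. Suppose that $\C=X\sqcup Y$, with $b$ edges between $X$ and $Y$. Then $\Delta$ has subcomplexes $K$ and $K'$ with
$$|K|=|X|,\qquad|K'|=|Y|,\qquad|K\cap K'|\leq b.$$
\end{theorem}

We work in the space of real multiaffine polynomials in variables $z_e$, $e\in E$. For a family $K$ of sets, $\R^K$ is the span of the monomials $z^B$ with $B\in K$. Let $U_e$ be the span of the monomials divisible by $z_e$, and let $F_j$ be the span of those of degree at least $j$. For a graded subspace $W=\bigoplus_j W_j$ put
$$\deg W=\sum_jj\dim W_j,\qquad\iota(W)=\sum_e\dim(W\cap U_e).$$
These numbers are equal when $W$ is spanned by monomials. Their difference bounds the distance from $W$ to such a space.

\begin{lemma}\label{round}
Let $W\subseteq\R^\Delta$ be graded and closed under every derivative $\partial_e$. Then there is a subcomplex $K\subseteq\Delta$ with $|K|=\dim W$ such that $W\cap\R^K$ has codimension at most $\deg W-\iota(W)$ in $\R^K$.
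\end{lemma}

\begin{proof}
Fix $e$, and let $\pi$ be the coordinate projection onto $U_e$. Scale $z_e$ by $t$ and let $t\to\infty$. The image of $W$ converges in the Grassmannian to
$$W'=\pi(W)\oplus(W\cap\ker\pi)\subseteq\R^\Delta.$$
This space is graded with the same dimensions as $W$. It is closed under derivatives, since that condition is closed and is preserved by scaling. Each $U_{e'}$ is invariant under scaling, so $\dim(W'\cap U_{e'})\geq\dim(W\cap U_{e'})$ by semicontinuity. For $e'=e$ the increase is
$$\delta=\dim\pi(W)-\dim(W\cap U_e).$$
Thus $\iota(W')\geq\iota(W)+\delta$. On the other hand, $W\cap W'$ contains $(W\cap U_e)\oplus(W\cap\ker\pi)$, which has codimension $\delta$ in both spaces.

Do this for each $e$ in turn. Invariance under the earlier scalings is preserved, so the final space is spanned by monomials. As it is closed under derivatives, it equals $\R^K$ for a subcomplex $K$. Finally, $\iota(\R^K)=\deg\R^K=\deg W$, so the numbers $\delta$ add up to at most $\deg W-\iota(W)$.
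\end{proof}

For $c\subseteq E$ put $\phi_c=\prod_{e\in c}(1+z_e)$. These polynomials are linearly independent. For any family $X$, let $V(X)$ be the span of the $\phi_c$ with $c\in X$. Let $W(X)$ be the span of the lowest degree homogeneous parts of the nonzero elements of $V(X)$. Then
$$W(X)_j\cong(V(X)\cap F_j)/(V(X)\cap F_{j+1}),$$
and so $\dim W(X)=|X|$.

\begin{lemma}\label{least}
\textup{(a)} $W(X)$ is closed under derivatives.

\textup{(b)} $\dim(W(X)\cap U_e)$ is at least the number of $e$-edges of $X$.

\textup{(c)} Every monomial occurring in $W(X)$ comes from a set shattered by $X$.

\textup{(d)} If $\C$ is ample, then $W(\C)=\R^\Delta$, and the number of $e$-edges of $\C$ equals the number of faces of $\Delta$ containing $e$.
\end{lemma}

\begin{proof}
Each $\phi_c$ is an eigenvector of $(1+z_e)\partial_e$. Taking lowest degree parts gives (a).

An $e$-edge $\{c,c+e\}$ of $X$ gives the element $\phi_{c+e}-\phi_c=z_e\phi_c$ of $V(X)\cap U_e$. These elements are independent, which proves (b).

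If $B$ is not shattered, choose $T\subseteq B$ which differs from $c\cap B$ for every $c\in X$. The functional
$$f\mapsto\sum_{T\subseteq B'\subseteq B}(-1)^{|B'\setminus T|}\,[z^{B'}]f$$
sends $\phi_c$ to the indicator of $c\cap B=T$, so it vanishes on $V(X)$. On $F_{|B|}$ it is, up to sign, the coefficient of $z^B$. This proves (c). In particular, every family shatters at least as many sets as it has members.

If $\C$ is ample, then $W(\C)=\R^\Delta$ by (c) and a dimension count. By (b), the number of $e$-edges is at most the number of faces containing $e$. The number of $e$-edges also equals $|\C|-|\{c\setminus\{e\}:c\in\C\}|$. The last family shatters only faces avoiding $e$, which gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{overlap}]
We have $V(\C)=V(X)\oplus V(Y)$. Let $\epsilon_j$ be the codimension of $(V(X)\cap F_j)\oplus(V(Y)\cap F_j)$ in $V(\C)\cap F_j$. Then $\epsilon_0=0$, and
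$$\sum_j\epsilon_j=\deg\R^\Delta-\deg W(X)-\deg W(Y).$$
Taking parts of degree $j$ shows that $W(X)_j+W(Y)_j$ has codimension at most $\epsilon_j$ in $W(\C)_j$. Since $\dim W(X)+\dim W(Y)=\dim W(\C)$, it follows that
$$\dim\big(W(X)\cap W(Y)\big)\leq\sum_j\epsilon_j.$$

Apply Lemma \ref{round} to $W(X)$ and $W(Y)$ to obtain $K$ and $K'$. The space $\R^K\cap\R^{K'}$ has dimension $|K\cap K'|$. Intersecting it with $W(X)$ and $W(Y)$ lowers this dimension by at most the two codimensions in the lemma. Hence
\begin{align*}
|K\cap K'|&\leq\sum_j\epsilon_j+\big(\deg W(X)-\iota(W(X))\big)+\big(\deg W(Y)-\iota(W(Y))\big)\\
&=\deg\R^\Delta-\iota(W(X))-\iota(W(Y)).
\end{align*}
By Lemma \ref{least}(d), the first term is the number of edges of $\C$. By Lemma \ref{least}(b), the other two are at least the numbers of edges inside $X$ and inside $Y$. So the right side is at most $b$.
\end{proof}

\begin{corollary}\label{expansion}
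Every ample class with at least two members satisfies $h(\C)\geq h(\Delta)/m$.
\end{corollary}

\begin{proof}
For $B\in\Delta$, let $\theta(B)$ be the number of faces covering $B$, minus $|B|$. Then $|\theta|\leq m$, and every subcomplex $K$ satisfies $|\partial K|=\sum_{B\in K}\theta(B)$. In particular, $\theta$ sums to zero on $\Delta$.

Take $X$, $Y$, $K$ and $K'$ as in Theorem \ref{overlap}. Since $|K|+|K'|=|\Delta|$, the complement of $K\cup K'$ has the same size as $K\cap K'$. Therefore
$$2h(\Delta)\min(|X|,|Y|)\leq|\partial K|+|\partial K'|=\sum_{B\in K\cap K'}\theta(B)-\sum_{B\notin K\cup K'}\theta(B)\leq2mb.\qedhere$$
\end{proof}

The factor $m$ has the right order. A maximal chain of subsets is ample and its graph is a path with $m$ edges, while the graph of its complex is a star.

The inequality $|\C|\leq|\Delta|$ is due to Pajor \cite{pajor}. The space $W(X)$ is a multiaffine form of the least space of de Boor and Ron \cite{dbr}, and R\'onyai and M\'esz\'aros \cite{rm} characterized ample classes through standard monomials. Bounding the edges inside a family by the sets it shatters goes back to Haussler, Littlestone and Warmuth \cite{hlw}. The additional point above is that the slack in this bound controls how far the two spaces move when they degenerate.

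\section{Cut Minimal and Cycle Minimal Partial Orientations}\label{secminimal}

Fix a total order on $E$ and a full reference orientation $A$. Following \cite{backman}, a partial orientation is \emph{cycle minimal} if the smallest edge of each directed cycle agrees with $A$. It is \emph{cut minimal} if the same holds for each directed cut. We allow the weights $k_e>0$ and $l_e\geq0$ to depend on the edge.

\begin{theorem}\label{minimal}
For every graph, order, reference orientation and choice of weights, the edge dynamics on cycle minimal partial orientations has relaxation time at most $84m^5$. The same holds for cut minimal partial orientations.
\end{theorem}

In the cycle case let $\Delta$ be the complex of forests. In the cut case let it be the complex of edge sets whose deletion leaves $G$ connected. Both are independence complexes of matroids. Let $\Delta_S$ consist of the faces contained in $S$. Let $\C_S$ be the set of minimal partial orientations with support $S$, each encoded by the set of edges on which it disagrees with $A$.

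\begin{lemma}\label{isample}
The class $\C_S$ is ample with complex $\Delta_S$. If $e\notin S$, then every member of $\C_S$ extends to a member of $\C_{S+e}$.
\end{lemma}

\begin{proof}
In the cycle case, $\C_S$ is the set of cycle minimal full orientations of the subgraph with edge set $S$. In the cut case, it is the set of cut minimal full orientations of $G/(E\setminus S)$. These represent the cycle reversal classes and the cut reversal classes respectively \cite[Section 3]{backman}, so they are counted by $T(2,1)$ and $T(1,2)$ of those graphs \cite{gioan}. In both cases $|\C_S|=|\Delta_S|$.

Each cycle, respectively each cut, contained in $S$ has a forbidden orientation. So $\C_S$ shatters only faces of $\Delta_S$. It shatters at least $|\C_S|$ sets, and hence all of these faces.

By Lemma \ref{least}(d), forgetting $e$ maps $\C_{S+e}$ onto a subset of $\C_S$ with $|\Delta_S|$ elements. This is all of $\C_S$.
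\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}]
Put $p_e=k_e/(k_e+l_e)$. Each state with support $S$ has the same probability $\omega(S)$, proportional to $\prod_{e\in S}p_e\prod_{e\notin S}(1-p_e)$. Let $F(S)$ be the mean of $f$ on $\C_S$, and put $v=\Ex\Var(f\mid S)$. Then $\Var f=v+\Var F$.

We first bound $v$. Lemma \ref{hardy}(a), applied to indicator functions with all weights equal to one, gives $h(\Delta_S)\geq1/2$ whenever $|\Delta_S|>1$. By Corollary \ref{expansion}, $h(\C_S)\geq1/(2m)$. Cheeger's inequality says that a graph with maximum degree at most $m$ and edge expansion $h$ has Laplacian gap at least $h^2/(2m)$. So
$$\sum_{O\in\C_S}\big(f(O)-F(S)\big)^2\leq8m^3\sum_{OO'}\big(f(O)-f(O')\big)^2,$$
where the second sum runs over the edges of $\C_S$. An $e$-edge $OO'$ lies in a single fiber of the update at $e$, and no other $e$-edge lies in that fiber. The fiber contributes at least $\frac12\omega(S)(f(O)-f(O'))^2$ to $\En(f)$. Hence
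\begin{equation}\label{within}
v\leq16m^3\,\En(f).
\end{equation}

Next we bound $\Var F$. The support takes the value $S$ with probability $\omega(S)|\Delta_S|$. This is the law of $B\cup R$, where $B\in\Delta$ has probability proportional to $\prod_{e\in B}p_e$, and $R$ is independent of $B$ and contains each $e$ independently with probability $p_e$. Apply Lemma \ref{hardy}(a) to $B$ and the Efron--Stein inequality to $R$. Since variance is subadditive over independent variables,
\begin{equation}\label{between}
\Var F\leq2\sum_e\sum_{S\not\ni e}p_e\,\omega(S)\,|\C_S|\,\big(F(S+e)-F(S)\big)^2.
\end{equation}

For each $O\in\C_S$ choose an extension $O^+\in\C_{S+e}$, using Lemma \ref{isample}. The map $O\mapsto O^+$ is injective, so
$$|\C_S|\big(F(S)-F(S+e)\big)^2\leq2\sum_{O\in\C_S}\big(f(O)-f(O^+)\big)^2+2\sum_{O'\in\C_{S+e}}\big(f(O')-F(S+e)\big)^2.$$
Moreover, whenever $\omega(S)>0$,
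$$p_e\,\omega(S)=\frac{\omega(S)\,\omega(S+e)}{\omega(S)+\omega(S+e)}\leq\omega(S+e).$$
By the equality, the fiber containing $O$ and $O^+$ contributes at least $p_e\omega(S)(f(O)-f(O^+))^2$ to $\En(f)$. By the inequality, the second sums, weighted by $p_e\omega(S)$, total at most $mv$. Thus \eqref{between} gives $\Var F\leq4\En(f)+4mv$. Together with \eqref{within},
$$\Var f\leq\big(4+16m^3(4m+1)\big)\En(f)\leq84m^4\,\En(f).\qedhere$$
\end{proof}

Take $k=p$ and $l=1-2p$ in the cut case. The stationary law is then that of an independent random partial orientation conditioned to be cut minimal. By \cite[Section 5]{backman}, the probability of this event is the reliability $R(p)$. Theorem \ref{minimal} shows that single edge updates sample from the conditioned law even when $R(p)$ is exponentially small.

We do not expect our exponents to be optimal. In particular, we have not been able to decide whether the factor $\min(w+1,36n^2)$ in Theorem \ref{poly} can be replaced by an absolute constant.

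\end{document}
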